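\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact Ground States of a Lattice Pseudo-Jahn-Teller Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy of the $(b_{1u}\oplus b_{2g})\otimes b_{3u}$ pseudo-Jahn-Teller chain is minimized over all classical displacement patterns. At one carrier per molecule, the uniform ferroelectric of mean-field theory is never the ground state. For narrow bands three regimes are established instead: an undistorted metal, a two-phase mixture with an exactly known onset, and an antiferroelectric of period four. At two carriers per molecule, the mean-field diagram is proved to be exact.
\end{abstract}

\section*{Introduction}

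Fullerene polymers led Clougherty to study a chain of molecules in which an odd distortion mixes the HOMO with the LUMO and creates a local dipole \cite{c1,c2}. Using a single Fourier mode, he found a ferroelectric ground state at carrier concentration $n=1$ for $g>g_0$, and an antiferroelectric one at $n=2$ \cite{c1}. That ansatz gives the vibronic coupling the same modulus on every molecule. Here the same model is treated with no ansatz.

The $n=2$ result survives, but the $n=1$ result does not. For narrow bands, distortion begins near $g^2=g_0^2/2$, where carriers bind in pairs. At stronger coupling the pairs occupy alternate molecules. Their dipoles interact through the lattice, which favors parallel alignment, and through superexchange, which opposes it. The two terms nearly cancel near threshold, and the remainder is antiferroelectric. The results are stated in Section~3.

The closest rigorous work concerns one-orbital models. The $n=2$ argument adapts the concavity method of Kennedy and Lieb \cite{kl}, which Lebowitz and Macris extended to the static Holstein model \cite{lm}. Expansions about the atomic limit were developed for bipolarons by Aubry, Abramovici and Raimbault \cite{aar}, and for the Falicov-Kimball chain by Lemberger \cite{lem}. That a Fermi sea pays for its boundaries is the segregation principle of Freericks, Lieb and Ueltschi \cite{flu}, applied to Hartree-Fock theory in \cite{blt}. Mixtures of metal and bipolarons have recently been found in the Holstein model by variational and numerical methods \cite{peac,ds}. I know of no earlier determination of the unrestricted ground states of the present model.

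\section{The Hamiltonian}

The model of \cite{c1} has hopping $t>0$, orbital splitting $\Delta$, coupling $g$, stiffness $\kappa$ and real classical displacements $Q_x$. The carriers have spin $1/2$. The ring has $N\ge8$ sites, with $N$ divisible by $4$. Put
\[
m=\frac\Delta2,\quad u=\frac{4t}\Delta,\quad g_0^2=\frac{\kappa\Delta}2,\quad
R=\frac{2g^2}\kappa=\Delta\frac{g^2}{g_0^2},\quad y_x=gQ_x .
\]
Up to a constant, each spin species has the one-particle Hamiltonian
\begin{equation}
h=T+\bigoplus_x h_x,\qquad h_x=-m\sigma_3-y_x\sigma_1 ,
\end{equation}
where $T_{x,x\pm1}=-t$ and the Pauli matrices act on the orbital. The levels of $h_x$ are $\pm r_x$, with $r_x=(m^2+y_x^2)^{1/2}$.

The energy $E(y)$ is the sum of the lowest $N_e$ levels, counted with spin, plus the elastic energy $\sum y_x^2/R$. A ground state is a global minimizer of $E$. The polarization is proportional to $N^{-1}\sum y_x$. The grand potential is
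\begin{equation}
\Omega(y)=\Tr(h-\mu)-\Tr|h-\mu|+\sum_x\frac{y_x^2}R
=\min_{0\le P\le1}2\Tr P(h-\mu)+\sum_x\frac{y_x^2}R .
\label{om}
\end{equation}
One has $E-\mu N_e\ge\Omega$, with equality when $\mu$ is a Fermi level. At fixed spin-averaged density matrix $P$ the energy is quadratic in $y$. Hence a minimizer of $E$ or of $\Omega$ satisfies
\begin{equation}
y_x=R\,\tr\sigma_1P_{xx},\qquad\text{and so}\quad |y_x|\le R .
\label{el}
\end{equation}

An isolated molecule with two carriers has energy $-2r+y^2/R$. If $R>m$ it distorts to $r=R$ and gains the energy
\[
W=(R-m)_+^2/R .
\]

\section{Variational Theory}

Below, $\|\cdot\|_2$ is the Hilbert-Schmidt norm and $\varepsilon_1\le\varepsilon_2\le\dots$ are the eigenvalues of $h$.

\subsection{Two carriers per molecule}

Let $\langle\cdot\rangle$ denote the average over momenta, and let $\epsilon_k=-2t\cos k$. The pattern $y_x=(-1)^xa$ has energy per site
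\[
e(a)=-2\big\langle\sqrt{(\epsilon_k-m)^2+a^2}\big\rangle+a^2/R .
\]
This function is strictly convex in $a^2$. Let $a_2\ge0$ be its minimizer and $e_2$ its minimum.

\begin{lemma}\label{half}
Let $n=2$, $|y_x|\le R$ and $\Lambda=2t+m+R$. Then
\begin{equation}
E(y)\ge Ne_2+\frac1{4\Lambda^3}\Big[\sum_x(y_x^2-a_2^2)^2+2t^2\sum_{\rm bonds}(y_x+y_{x+1})^2\Big].
\label{stab}
\end{equation}
The same bound holds on an open chain of any length, with the infinite-chain values of $e_2$ and $a_2$.
\end{lemma}

\begin{proof}
Since $(-1)^x\sigma_2$ anticommutes with $h$, one has $E=-\Tr|h|+\sum y_x^2/R$. For $0\le\alpha\le\Lambda^2$ and $0<\alpha_0\le\Lambda^2$,
\[
\sqrt\alpha\le\sqrt{\alpha_0}+\frac{\alpha-\alpha_0}{2\sqrt{\alpha_0}}-\frac{(\alpha-\alpha_0)^2}{8\Lambda^3}.
\]
Sum this over the eigenvalues of two matrices $X$ and $X_0$, weighted by the squared overlaps of their eigenvectors. The result is Klein's inequality,
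\begin{equation}
\Tr X^{1/2}\le\Tr X_0^{1/2}+\tfrac12\Tr X_0^{-1/2}(X-X_0)-\frac{\|X-X_0\|_2^2}{8\Lambda^3}.
\label{klein}
\end{equation}
Take $X=h^2$ and $X_0=(T-m\sigma_3)^2+a_2^2$, so that
\[
X-X_0=y^2-a_2^2-(Ty+yT)\sigma_1 .
\]
Let $I=\langle((\epsilon_k-m)^2+a_2^2)^{-1/2}\rangle$. Minimality of $a_2$ gives $I\le1/R$, with equality if $a_2>0$. In particular $X_0$ is invertible and $a_2\le R$. The linear term in (\ref{klein}) is $I\sum(y_x^2-a_2^2)$, and $(1/R-I)\sum(y_x^2-a_2^2)\ge0$. Evaluating $\|X-X_0\|_2^2$ gives (\ref{stab}).

For an open chain, join $4p$ copies into a ring. Adding the connecting bonds cannot decrease $\Tr|h|$. Apply (\ref{stab}), divide by $4p$, and let $p\to\infty$.
\end{proof}

From now on $e_2$ and $a_2$ refer to the infinite chain. For $u<1$ define the binding energy of this crystal by
\begin{equation}
\beta=-2m-e_2,\qquad W\le\beta\le W+\frac{2t^2}{m-2t}.
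\label{beta}
\end{equation}
The bounds hold because the square root in $e(a)$ has second derivative in $\epsilon_k$ between $0$ and $1/(m-2t)$. The function $\beta$ is continuous in $g$, and is strictly increasing once it is positive.

\subsection{Metal and crystal}

Write $\mu=-m+\nu$ with $|\nu|<2t$, and set
\[
\varphi(\nu)=\frac1\pi\int_0^\pi(2t\cos k-\nu)_+\,dk .
\]
The undistorted metal and the $n=2$ crystal have grand potentials per site
\begin{equation}
\omega_0=-2\nu-2\varphi(\nu),\qquad \omega_2=-2\nu-\beta .
\end{equation}
Two lemmas are needed to compare an arbitrary pattern with these phases. The second is a one-dimensional form of the boundary estimate of \cite{flu}.

\begin{lemma}\label{cut}
If $X=\begin{pmatrix}X_1&Y\\Y^*&X_2\end{pmatrix}$ is Hermitian and $|X_1|\ge\lambda>0$, then
\[
\Tr|X|\le\Tr|X_1|+\Tr|X_2|+2\|Y\|_2^2/\lambda .
\]
\end{lemma}

\begin{proof}
Write $|X|=ZX$ with $Z=Z^*$ and $Z^2=1$, and let $s=\operatorname{sgn}X_1$. Working in an eigenbasis of $X_1$, and then using $\Tr(s-Z_{11})^2\ge0$, gives
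\[
\Tr(|X_1|-Z_{11}X_1)\ge\lambda\Tr(1-sZ_{11})\ge\tfrac\lambda2\Tr(1-Z_{11}^2)=\tfrac\lambda2\|Z_{12}\|_2^2 .
\]
Also $\Tr Z_{22}X_2\le\Tr|X_2|$. The off-diagonal blocks contribute at most $2\|Z_{12}\|_2\|Y\|_2$ to $\Tr ZX$. Maximizing over $\|Z_{12}\|_2$ gives the claim.
\end{proof}

\begin{lemma}\label{wall}
For each $\delta>0$ there is $c_1\in(0,1]$ with the following property. If $|\nu|\le(2-\delta)t$, then $\varphi(\nu)\ge c_1t$, and the one-orbital hopping matrix $T_\ell$ of any open chain of $\ell$ sites satisfies
\[
\Tr(T_\ell-\nu)_+\le\ell\varphi(\nu)-c_1t .
\]
\end{lemma}

\begin{proof}
Extend an eigenvector of $T_\ell$ by zero to the infinite chain. Its Fourier transform is a nonzero trigonometric polynomial, so its spectral measure has support $[-2t,2t]$. The mean of that measure is the eigenvalue. Jensen's inequality for $(\cdot-\nu)_+$ is therefore strict, and summing over eigenvectors gives $\Tr(T_\ell-\nu)_+<\ell\varphi$.

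The eigenvalues are $2t\cos(\pi j/(\ell+1))$. By the trapezoidal rule, the deficit is $t-\nu/2-\varphi(\nu)+O(t/\ell)$, uniformly in $\nu$. Its limit is positive, because $(\cdot-\nu)_+$ lies below its chord on $[-2t,2t]$. Compactness in $\nu/t$ completes the proof.
\end{proof}

On the ring, the same rule gives $\Tr(T-\nu)_+=N\varphi+O(t/N)$ for one orbital. Thus $\Omega(0)=N\omega_0+O(t/N)$ when $u<1$.

Put $L=32t/c_1$ and $U_x=y_x^2/3m$. Divide the sites into $F=\{x:U_x>L\}$ and its complement $S$. Let $M$ be the number of bonds between $F$ and $S$, and define
\[
\Phi(y)=M+\sum_Sy_x^2+\sum_F(y_x^2-a_2^2)^2+\sum_{\text{bonds in }F}(y_x+y_{x+1})^2 .
\]

\begin{proposition}\label{seg}
Fix $\delta>0$. Let $u$ be sufficiently small, depending on $\delta$, and let $\beta\le4t$. There are $c,C>0$ such that, for large $N$, all $|\nu|\le(2-\delta)t$ and all patterns with $|y_x|\le R$,
\begin{align}
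\Omega(y)&\ge\Omega(0)+c\,\Phi(y)&&\text{if }F=\emptyset,\label{seg1}\\
\Omega(y)&\ge|S|\omega_0+|F|\omega_2+c\,\Phi(y)-C\,\mathbf 1_{S=\emptyset}&&\text{if }F\ne\emptyset.\label{seg2}
\end{align}
\end{proposition}

\begin{proof}
By (\ref{beta}), $R\le m(1+O(\sqrt u))$. Hence $r_x\le2m$ and $r_x-m\ge U_x$.

\emph{Distorted intervals.} Restricted to $F$, the operator $h-\mu$ has $|F|$ eigenvalues below $-L+4t\le-L/2$. Its other eigenvalues exceed $2m-4t\ge L/2$. By Lemma~\ref{cut}, cutting the $M$ bonds raises $\Omega$ by at most $8t^2M/L=c_1tM/4$. Each interval of $F$ then holds two carriers per site, and Lemma~\ref{half} gives the terms of (\ref{seg2}) that involve $F$. If $S=\emptyset$, first cut one bond at bounded cost.

\emph{Weakly distorted intervals.} Restrict $h$ to a component of $S$ with $\ell$ sites. It has $\ell$ negative and $\ell$ positive eigenvalues, so
\[
\Omega=-\Tr|h|+\sum\frac{y_x^2}R-2\mu\ell-2K(y),\qquad K(y)=\sum_{j\le\ell}(\varepsilon_j-\mu)_+ .
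\]
Inequality (\ref{klein}) with $X_0=(T-m\sigma_3)^2$ gives $\Tr|h|\le2m\ell+\sum y_x^2/(m-2t)$. Therefore
\begin{equation}
\Omega\ge-2\nu\ell-2K(y)-O(\sqrt u)\sum U_x .
\label{sh}
\end{equation}

For $\mu\le z<0$, the upper-orbital block of $h-z$ satisfies $0<T+m-z\le3m$. Its Schur complement obeys
\[
T-m-z-y(T+m-z)^{-1}y\le T-m-U-z .
\]
So $h$ has at least as many eigenvalues $\le z$ as the one-orbital operator $T-m-U$. It follows that $K(y)\le\Tr(T-U-\nu)_+$.

Let $H_s=\{x:U_x>s\}$ within this component. Since $0\le U\le L$, convexity gives
\begin{equation}
K(y)\le\frac1L\int_0^L\Tr(T-L\mathbf 1_{H_s}-\nu)_+\,ds .
\label{layer}
\end{equation}
The block on $H_s$ is at most $-L/2$. By Lemma~\ref{cut}, detaching it costs at most $4t^2/L\le c_1t/2$ for each interval left over. By Lemma~\ref{wall}, the integrand is then at most
\[
\ell\varphi-\tfrac12\varphi|H_s|-\tfrac12c_1t .
\]
If no interval is left over, this bound follows from $\varphi\ge c_1t$.

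Now $\int|H_s|\,ds=\sum U_x$ and $\varphi/L\ge c_1^2/32$. For small $u$, (\ref{sh}) therefore shows that each open interval of $S$ has
\[
\Omega\ge\ell\omega_0+c_1t+\frac{c_1^2}{64}\sum U_x .
\]
There are $M/2$ such intervals, which more than pays for the cuts. This proves (\ref{seg2}).

If $S$ is the whole ring, the integrand in (\ref{layer}) equals $K(0)$ when $H_s=\emptyset$. Otherwise the bound above applies, and for large $N$ it is at most $K(0)-\varphi|H_s|/2$. With (\ref{sh}) this proves (\ref{seg1}).
\end{proof}

\subsection{The paired crystal}

\begin{proposition}\label{four}
Fix $\delta>0$. Suppose that $W\ge(4+\delta)t$ and that $t/R$ is sufficiently small, depending only on $\delta$. Then the ground states at $n=1$ are exactly the four translates of
\[
y_x=a\cos(\pi x/2),
\]
where $a^2=(R^2-m^2)(1+o(1))$. The electronic gap is $(R-m)(1+o(1))$.
\end{proposition}

In this subsection $o(1)$ refers to $t/R\to0$, and all estimates are uniform in $N$ and $m$. Put
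\begin{gather*}
V=R-m,\quad a_0^2=R^2-m^2,\quad \theta=\frac tV,\quad\theta'=\frac tR,\quad\eta=\frac{Rt^2}{V^3},\\
J=\frac{2t^2(R^2+m^2)}{Ra_0^2},\qquad J'=\frac{2t^2a_0^2}{R^3}.
\end{gather*}
Since $V^2\ge4Rt$, one has $\eta\le\theta/4$ and $\theta^2\le t/4R$, so both are $o(1)$. Also
\[
RV\le a_0^2\le2RV,\qquad t^2/V\le J\le2t^2/V,\qquad J'\le2t^2/R\le J .
\]
Choose
\[
\mu=-m-\frac W2-\frac J2=-\frac{R^2+m^2}{2R}-\frac J2 ,
\]
and let $(y,P)$ be a global minimizer in (\ref{om}), with $P$ a real spectral projection of $h$. The proof has four steps.

\paragraph{Step 1: each molecule is nearly full or nearly undistorted.}
The claim is that, for an absolute constant $C_0\ge1$, each site is of one of two types:
\begin{equation}
\text{A: }\ |r_x-R|\le C_0\sqrt\eta\,V,\qquad\qquad\text{B: }\ |y_x|\le C_0t .
\label{types}
\end{equation}
Fix $x$ and drop the index. Let $\gamma=P_{xx}$ have eigenvalues $p\ge p'$, and put $q=1-p$. The on-site energy satisfies
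\[
2\tr\gamma(h_x-\mu)+\frac{y^2}R\ge\frac{p(r-R)^2+qy^2}R+Rp' .
\]
Because $\sum_{x'\ne x}\|P_{xx'}\|_2^2=\tr(\gamma-\gamma^2)$, the hopping energy of the two bonds at $x$ is at most $8t\sqrt{pq+p'}$ in modulus. Setting $y_x=0$ and deleting the rows and columns of $P$ at $x$ removes both energies, and it cannot lower the total. Using $8t\sqrt{p'}-Rp'\le16t^2/R$ gives
\begin{equation}
p(r-R)^2+qy^2\le8Rt\sqrt{pq}+16t^2 .
\label{site}
\end{equation}

Suppose $r\ge m+V/2$. Then $y^2\ge RV/4$, so (\ref{site}) gives first $q=O(\theta^2)$ and then $(r-R)^2=O(\eta V^2)$. The site has type A.

Suppose $r<m+V/2$. Then $(r-R)^2\ge V^2/4\ge Rt$, so $p\le8\sqrt{pq}+64\theta^2$. This forces $q\ge1/100$. Maximizing $8Rt\sqrt{pq}-pV^2/4$ over $p$ at fixed $q$ gives $|y|=O(Rt/V)$, which is type B if $V\ge R/200$.

If instead $V<R/200$, use the $xx$ block of $[h,P]=0$. It gives $\|[h_x,\gamma]\|\le4t$. With (\ref{el}), this reads
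\[
|y|\,\big|m/R-\tr\sigma_3\gamma\big|\le4t .
\]
Here $m/R\ge0.995$ and $\tr\sigma_3\gamma\le p\le0.99$, so $|y|\le800t$. This proves (\ref{types}).

On B sites $r_x-m=o(W)$. Indeed, if $m\ge R/2$ then $r_x-m=O(t^2/R)$, while if $m<R/2$ then $r_x-m=O(t)$ and $W\ge R/4$. Moreover $W/2-2t\ge\delta W/(8+2\delta)$. Hopping moves each level by at most $2t$. Hence exactly $N_A$ eigenvalues lie below $\mu$, where $N_A$ is the number of A sites, and they equal $-R+o(V)$.

\paragraph{Step 2: the two types alternate.}
Call any pattern obeying (\ref{types}) admissible. For such a pattern the circle $|z+R|=V/2$ encloses exactly the lowest $N_A$ eigenvalues. Define
\[
\mathcal E(y)=2\sum_{j\le N_A}(\varepsilon_j-\mu)+\sum_x y_x^2/R .
\]
Then $\mathcal E\ge\Omega$, with equality at the minimizer. So no admissible pattern has smaller $\mathcal E$ than the minimizer.

Rescale the orbitals by $D=\operatorname{diag}(\sqrt V,\sqrt R)$. Put $G_x=D(z-h_x)^{-1}D$ and $\hat T=D^{-1}TD^{-1}$, so that $\|\hat T\|\le2\theta$. On the circle, $G_x^{-1}$ has bounded entries, and its determinant $(z^2-r_x^2)/RV$ is bounded away from zero. Thus $G=\bigoplus G_x$ is bounded. Expanding $\log\det(1-G\hat T)$ gives
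\begin{equation}
\mathcal E=\sum_{\rm A}\Big[\frac{(r_x-R)^2}R+J\Big]+\sum_{\rm B}\frac{y_x^2}R
+\sum_{k\ge2}\frac2k\oint\frac{dz}{2\pi i}\Tr(G\hat T)^k .
\label{series}
\end{equation}
This remains valid when bonds are removed or hopping signs are reversed.

Adding one bond changes $\hat T$ by an operator of rank four, so it changes the $k$th trace by at most $k(C\theta)^k$. The terms with $k\ge3$ thus change by $O(V\theta^3)=o(J)$. In the $k=2$ term, $y$ may be replaced by $\pm a_0$ on A sites and by $0$ on B sites, again with error $o(J)$. That term changes by
\[
2t^2\oint\frac{dz}{2\pi i}\,\frac{2(z^2+m^2+y_xy_{x'})}{(z^2-r_x^2)(z^2-r_{x'}^2)} .
\]
This equals $-J$ for an AB bond and $0$ for a BB bond. For an AA bond it equals $0$ if the dipoles are parallel and $-J'$ if they are antiparallel.

Share the on-site term $J$ of each A site between its two bonds. An AB bond then carries $-J/2$. An AA or BB bond, called a wall, carries a nonnegative energy.

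The number of walls is even, since $N$ is even. If there are any, take two consecutive walls and the alternating stretch between them. Remove the last site of the stretch. In front of its first site insert a site of the opposite type, with $y=a_0$ or $y=0$. At most three bonds are cut and three are joined, and both walls become AB bonds. The remaining on-site terms of (\ref{series}) do not increase. So $\mathcal E$ falls by at least $J-o(J)$, a contradiction. After a translation, the A sites are therefore the even sites.

\paragraph{Step 3: successive dipoles are antiparallel.}
Let $x$ be a B site, with $y_x=b$. Write $y_\pm$ and $r_\pm$ for the values at $x\pm1$. Multiply the upper-orbital hopping on the bond $(x,x+1)$ by $\tau=\pm1$. The aim is to find how $\mathcal E$ depends on $b$ and $\tau$, with everything else fixed.

Let $\mathcal G$ be the rescaled resolvent of the chain with $x$ deleted. It depends on neither $b$ nor $\tau$. Its Neumann series gives
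\[
\mathcal G(x\pm1,x\pm1)=G_{x\pm1}+O(\theta^2),\qquad \mathcal G(x-1,x+1)=O(\theta^4),
\]
the latter because $N\ge8$. The rescaled hoppings from $x$ are $-\operatorname{diag}(\theta,\theta')$ and $-\operatorname{diag}(\theta,\tau\theta')$. So the rescaled Schur complement $d$ of $z-h$ on site $x$ is the symmetric matrix with
\begin{gather*}
d_{11}=\frac{z+m}V+O(\theta^2),\qquad d_{22}=\frac{z-m}R+O(\theta'^2),\qquad
d_{12}=\frac{\psi(z)}{\sqrt{RV}}+O(\theta^3\theta'),\\
\psi(z)=b+\frac{t^2y_-}{z^2-r_-^2}+\frac{\tau t^2y_+}{z^2-r_+^2}.
\end{gather*}
Neither diagonal entry depends on $b$. The entry $d_{11}$ does not depend on $\tau$, and $d_{22}$ depends on it only at order $\theta'^2\theta^4$.

Put $\zeta=|b|/\sqrt{RV}+\theta\theta'$. Then $\zeta=O(\theta)$ and $d_{12}=O(\zeta)$. On the circle,
\[
\log\frac{RV\det d}{z^2-m^2}=f_0(z)-\frac{\psi(z)^2}{z^2-m^2}+O(\theta^2\zeta^2),
\]
where $f_0$ is independent of $b$ and $\tau$. Up to such a constant, the electronic energy is $-2\oint dz/2\pi i$ of this logarithm. Evaluating the residues at $-r_\pm$ gives
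\begin{align}
\mathcal E={}&\text{const}+\frac{b^2}R-2bt^2f_\tau
+2\tau t^4\,\frac{r_-^2+r_-r_++r_+^2-m^2}{r_-r_+(r_-+r_+)\,y_-y_+}\nonumber\\
&+O\Big(\frac{\theta^2b^2}R+\frac{\eta t^4}{R^3}\Big),
\qquad f_\tau=\frac1{r_-y_-}+\frac\tau{r_+y_+}.
\label{link}
\end{align}
Up to $O(\eta t^4/R^3)$, the terms in $b$ are bounded below by $-Rt^4f_\tau^2$. They attain this value at the admissible point $b=Rt^2f_\tau$. The part of the resulting energy that is odd in $\tau$ is
\begin{equation}
\frac{2\tau t^4}{r_-r_+y_-y_+}\Big[\frac{r_-+r_+}2-R+\frac{y_-^2+y_+^2}{2(r_-+r_+)}\Big]
=\tau\operatorname{sgn}(y_-y_+)\,\frac{t^4}{R^3}\,(1+o(1)).
\label{exch}
\end{equation}
The term $-R$ comes from relaxing $b$, and the others from superexchange. The first two terms in the bracket sum to $o(V)$ by (\ref{types}). The third is $(1+o(1))a_0^2/2R$, and $a_0^2/2R\ge V/2$.

Consequently, if $y_-y_+>0$, changing $\tau$ from $1$ to $-1$ and readjusting $b$ lowers $\mathcal E$ by at least $(2-o(1))t^4/R^3$. The number of parallel pairs of successive dipoles is even, because $N/2$ is even. If there are any, make this change at two of them in turn. Conjugation by $\sigma_3$ on the sites between the two altered bonds restores the original hopping and reverses $y$ on those sites. The result is an admissible pattern of lower energy, a contradiction.

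\paragraph{Step 4: uniqueness.}
The admissible patterns with these types and signs form a product of intervals. The Hessian in $y$ of the on-site part of (\ref{series}) is diagonal. Its entries are $2/R$ on B sites and $2/R-2m^2/r_x^3\ge cV/R^2$ on A sites.

Two derivatives of the $k$th trace in a direction $v$ insert two factors $v\sigma_1/\sqrt{RV}$. Bounding these in Hilbert-Schmidt norm gives $k^2(C\theta)^k\|v\|^2/RV$. The Hessian of the series is therefore $O(\theta^2/R)=O(\eta V/R^2)$. So $\mathcal E$ is strictly convex on this set and has only one minimizer there.

The maps $y_x\mapsto-y_{x+2}$ and $y_x\mapsto y_{-x}$ preserve both the set and $\mathcal E$. Hence $y_{x+2}=-y_x$ and $y_1=y_{-1}=-y_1=0$. Thus the minimizers of $\Omega$ are the four translates of $a\cos(\pi x/2)$.

Each has exactly $N$ carriers below $\mu$. Since $E-\mu N\ge\Omega$, they are precisely the ground states at $n=1$. The amplitude and the gap follow from Step~1. This proves Proposition~\ref{four}.\qed

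\section{The Phase Diagram}

The uniform state of \cite{c1} is excluded for all parameters by Peierls' argument \cite{pei}.

\begin{proposition}
Let $0<n<2$ and $a\ne0$. In the limit $N\to\infty$, the pattern $y_x=a$ does not minimize the energy per site.
\end{proposition}

\begin{proof}
The lower band $\epsilon_k-r$ is partly filled, with Fermi points $\pm k_F$. Add $2s\cos qx$ to $y_x$, where $q\to2k_F$ as $N\to\infty$. The elastic cost per site is $O(s^2)$, and the added coupling has zero expectation in every Bloch state.

Within the lower band it connects each occupied $k$ just below $k_F$ to the empty state $k-q$. The matrix element has modulus at least $|sa|/r$. Mixing each such pair optimally gains at least $(\xi_k^2+s^2a^2/r^2)^{1/2}-\xi_k$, where $\xi_k=O(t|k-k_F|)$ is half the energy difference of the pair. The gain per site is thus at least $cs^2\log(1/|s|)$, which exceeds the cost for small $s$.
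\end{proof}

A metal of concentration $n$ has $\nu=\nu_n=-2t\cos(\pi n/2)$. Define
\[
\beta_n=2\varphi(\nu_n)=\frac{4t}\pi\Big[\sin\frac{\pi n}2+\pi\Big(1-\frac n2\Big)\cos\frac{\pi n}2\Big].
\]
This decreases from $4t$ at $n=0$, through $4t/\pi$ at $n=1$, to $0$ at $n=2$.

\begin{theorem}\label{main}
Fix $0<n<2$ and $\delta>0$. Let $u$ be sufficiently small, depending only on $n$ and $\delta$, and let $N_e/N\to n$.
\begin{enumerate}
\item[(i)] If $\beta<\beta_n$, then for large $N$ the only ground state is $Q=0$.
\item[(ii)] If $\beta_n<\beta\le(4-\delta)t$, every ground state is a mixture of undistorted metal and the $n=2$ antiferroelectric, in the sense that $\Phi(y)$ is bounded as $N\to\infty$. The metal has concentration $n_0$, where $\beta_{n_0}=\beta$. The crystal occupies a fraction tending to $(n-n_0)/(2-n_0)$. The polarization is $O(N^{-1/2})$.
\item[(iii)] If $N_e=N$ and $\beta\ge(4+\delta)t$, the ground states are exactly the four translates of $Q_x=(a/g)\cos(\pi x/2)$. The polarization is zero.
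\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (ii), $\nu/t$ stays in a compact subset of $(-2,2)$ fixed by $n$ and $\delta$, so Proposition~\ref{seg} applies.

(i) Take $\mu$ to be the Fermi level of the undistorted ring. Then $\omega_2-\omega_0\to\beta_n-\beta>0$. Since $\Omega(0)=N\omega_0+O(t/N)$, Proposition~\ref{seg} gives $\Omega(y)>\Omega(0)$ for every $y\ne0$ with $|y_x|\le R$. Hence $E(y)>E(0)$.

(ii) Take $\nu=\nu_{n_0}$, so that $\omega_0=\omega_2$. A trial state with one metallic and one crystalline interval, in the stated proportions, has $E-\mu N_e\le N\omega_0+O(1)$. Proposition~\ref{seg} then shows that $\Phi(y)=O(1)$ for every ground state. The Cauchy-Schwarz inequality, applied to $y_x$ on $S$ and to $y_x+y_{x+1}$ in $F$, gives $\sum y_x=O(\sqrt N)$.

Applying the proposition to the same ground state at a nearby chemical potential $\mu'$ gives
\[
(\mu-\mu')N_e+O(1)\ge|S|\,[\omega_0(\mu')-\omega_0(\mu)]-2|F|(\mu'-\mu).
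\]
Divide by $N$ and let $N\to\infty$. Then let $\mu'\to\mu$ from each side, using $d\omega_0/d\mu=-n_0$. Any limit point $f$ of $|F|/N$ satisfies $n=(1-f)n_0+2f$.

(iii) For small $u$, (\ref{beta}) gives $W\ge(4+\delta/2)t$, and $t/R\le u/2$. Apply Proposition~\ref{four}.
\end{proof}

For one carrier per molecule, the metal thus ends on the exact curve $\beta=4t/\pi$. Solving (\ref{beta}) for the coupling gives the diagram in Table~\ref{tab}. Proposition~\ref{four} extends its last row to every $u$ once $g$ is large enough.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Range of $g^2/g_0^2$ & Ground state\\
\hline
below $\frac12+\sqrt{u/2\pi}+O(u)$ & undistorted metal\\[2pt]
from there to $\frac12+(1-o(1))\sqrt{u/2}$ & metal mixed with $(+,-,+,-)$ crystal\\[2pt]
above $\frac12+(1+o(1))\sqrt{u/2}$ & $(+,0,-,0)$ crystal\\
\hline
\end{tabular}
\caption{Ground states at $n=1$ as $u\to0$. Mean-field theory \cite{c1} has a single transition, to a ferroelectric, at $g^2/g_0^2=1$.}
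\label{tab}
\end{table}

For narrow bands, the whole region $g>g_0$ assigned to the ferroelectric in \cite{c1} lies in the last row. Two parts of the $n=1$ diagram are not determined here. One is the window $|\beta-4t|<\delta t$, where $\delta$ can be taken to zero as $u\to0$. The other is the case of wider bands at moderate coupling, where only the uniform ferroelectric has been excluded.

For two carriers per molecule no restriction on the parameters is needed.

\begin{theorem}
At $n=2$ the ground states are exactly $Q_x=\pm(-1)^xa_2/g$, with $a_2$ evaluated on the given ring. In the infinite chain, $a_2>0$ for every $g>0$ if $u\ge1$. If $u<1$, then $a_2>0$ precisely when
\[
g^2>\frac{g_0^2}2\sqrt{1-u^2}.
\]
On an even hypercubic torus of any dimension, with side at least four, the ground states are again exactly the two checkerboard patterns of amplitude $a_2/g$. They are distorted precisely when $R\langle|\epsilon_k-m|^{-1}\rangle>1$, where $\epsilon_k=-2t\sum_i\cos k_i$.
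\end{theorem}

\begin{proof}
The staggered patterns have energy $Ne_2$. By (\ref{el}) and (\ref{stab}), no other pattern does as well. Convexity of $e$ in $a^2$ shows that $a_2>0$ exactly when $R\langle|\epsilon_k-m|^{-1}\rangle>1$. In the infinite chain this average is $(m^2-4t^2)^{-1/2}$ for $u<1$, and it is infinite otherwise. The proof of (\ref{stab}) is unchanged on the torus, with $2t$ in $\Lambda$ replaced by $\|T\|$.
\end{proof}

The $n=2$ boundary found in \cite{c1} is therefore exact.

\end{document}
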